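\documentclass[preprint,sort&compress]{elsarticle}
\usepackage{amssymb,amsmath}

\newtheorem{propos}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}
\newdefinition{remark}{Remark}

\def\sgrad{\operatorname{sgrad}}
\def\tr{\operatorname{tr}}
\def\Pf{\operatorname{Pf}}
\def\pf{\operatorname{pf}}
\def\adj{\operatorname{adj}}
\def\diag{\operatorname{diag}}
\def\ve{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Invariant relations for the generalized $q$-field gyrostat in any dimension and the classification of its invariant hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Sokolov--Tsiganov two-field gyrostat without potential, P.\,E.\,Ryabov factored a first integral as $F_1F_2$ and obtained two invariant hypersurfaces and two critical subsystems. We extend these results to a $p$-dimensional body in $q$ fields, $p>q\geqslant2$, and prove a converse. A real Darboux polynomial other than a first integral exists if and only if the potential vanishes and $pq$ is even. It is then a first integral times a power of one of two explicit Pfaffian polynomials. In particular, Ryabov's hypersurfaces are the only irreducible invariant algebraic hypersurfaces of the two-field gyrostat that are not zero sets of polynomial integrals. We also find critical subsystems of codimensions $2$, $q$ and $6$ and determine their types.
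\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

Let $p>q\geqslant 2$. A $p$-dimensional rigid body in $q$ constant fields is governed by the equations
\begin{equation}\label{eq1}
\dot M=[M,H_M]+H_\Gamma\Gamma^T-\Gamma H_\Gamma^T,\qquad \dot\Gamma=-H_M\Gamma .
\end{equation}
Here $M\in so(p)$ is the momentum, and the columns of the $p\times q$ matrix $\Gamma$ are the fields. The gradients are taken with respect to $\langle X,Y\rangle=-\frac12\tr XY$ on skew matrices and $\tr X^TY$ on $p\times q$ matrices. Let $E=(e_1,\dots,e_q)$ consist of the first $q$ columns of the unit $p\times p$ matrix, and put $M_0=E^TME$, $S=E^T\Gamma$. We study the Hamiltonian
\begin{equation}\label{eq2}
H=\tfrac12\langle M,M\rangle+\tfrac12\langle M_0,M_0\rangle+\langle\Lambda,M_0\rangle+\ve_1\tr(E^TM\Gamma)-\ve_2\tr S .
\end{equation}
The gyrostatic momentum is $\Lambda=\lambda\, e_2\wedge e_1$ for $q=2$ and $\Lambda=0$ for $q>2$, where $x\wedge y=xy^T-yx^T$. We write $\ve=\ve_1$ and assume $\ve\ne0$.

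Equations \eqref{eq1} read $\dot f=\{H,f\}$ for the Lie--Poisson bracket
\begin{equation}\label{eq3}
\{f,g\}=\langle M,[f_M,g_M]\rangle+\tr(f_\Gamma^Tg_M\Gamma)-\tr(g_\Gamma^Tf_M\Gamma).
\end{equation}
The entries of $\Gamma^T\Gamma$ are Casimir functions. We fix any positive definite matrix $C$ and take as the phase space
\[
{\cal P}=so(p)\times{\cal V},\qquad {\cal V}=\{\Gamma:\Gamma^T\Gamma=C\}.
\]
It is symplectic for $p=q+1$ and is a union of symplectic leaves otherwise.

The two-field case $(p,q)=(3,2)$ and the general case with $\Lambda=0$ were introduced, with Lax representations, by V.\,V.\,Sokolov and A.\,V.\,Tsiganov \cite{ST}. They deform the Kowalevski tops of A.\,G.\,Reyman and M.\,A.\,Semenov-Tian-Shansky \cite{RS}. In the two-field case $Mx={\boldsymbol M}\times x$, $\Gamma=({\boldsymbol\alpha},{\boldsymbol\beta})$, and $2H$ is the Hamiltonian of \cite{Rya}. For this case with $\ve_2=0$, P.\,E.\,Ryabov \cite{Rya} found that an integral splits into two factors with invariant zero levels. He also described the critical subsystems $F_1=F_2=0$ and $M_1=M_2=0$ and computed their types. A factorization for one field had been noticed by A.\,V.\,Borisov and I.\,S.\,Mamaev, see \cite{Sok}. Other critical subsystems and periodic motions were found in \cite{RyaTMF,Kh,ORS,SVS}. These studies of invariant relations all concern $p=3$.

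Here we show that Ryabov's relations express the fact that the flow transports the kernels of two skew matrices. This gives the factorization whenever $pq$ is even, higher-dimensional versions of both critical subsystems, and a further series of subsystems. Our main result, Theorem~\ref{thmain}, finds all real Darboux polynomials up to first integrals, for all $p,q,C,\lambda,\ve_2$. To our knowledge, it is new even for the two-field gyrostat. Liouville integrability is not used in the proofs.

\section{Critical subsystems and Darboux polynomials}

We use M.\,P.\,Kharlamov's notions of a critical subsystem and of its outer type \cite{Kh} in the following local form. Let an invariant set $\cal M$ be given near a point by $2d$ equations $f_i=0$ with $\det\|\{f_i,f_j\}\|\neq0$. Then $\cal M$ cuts out a symplectic submanifold of codimension $2d$ in the leaf through this point, and the induced system is Hamiltonian. The skew-orthogonal complement $\cal T$ of this submanifold is spanned by the vectors $\sgrad f_i$.

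Suppose that some first integrals of the whole system have zero differential at the point. Suppose also that the linearizations of their Hamiltonian fields preserve $\cal T$ and span a Cartan subalgebra of $sp({\cal T})$. We then call the point \textit{transversally non-degenerate}, and we call $\cal M$ a \textit{critical subsystem} if such points fill a non-empty open part of it. The subalgebra splits into center, saddle and focus blocks \cite{BF}, which form the \textit{outer type} of the point.

By a polynomial we mean an element of the integral domain $\mathbb R[{\cal P}]$ of real polynomial functions on $\cal P$. A non-zero polynomial $D$ is a \textit{Darboux polynomial} if $\dot D=\kappa D$ for some polynomial $\kappa$, the \textit{cofactor}. It is \textit{proper} if $\kappa\ne0$. For natural Hamiltonian systems such polynomials were studied in \cite{MP}. We shall restrict the cofactors by means of the following standard observation.

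\begin{lemma}\label{lemmean}
Let a flow preserve a finite measure $\mu$. Let $\dot u=\kappa u$, where $u$ is a measurable real function, $u\ne0$ almost everywhere, and $\kappa$ is bounded. Then $\int\kappa\varphi\,d\mu=0$ for every integrable first integral $\varphi$.
\end{lemma}
\begin{proof}
The average of $\kappa$ over the time $[0,t]$ is $\kappa_t=t^{-1}(\log|u(t)|-\log|u(0)|)$. It is bounded and, since $\mu$ is invariant, tends to zero in measure. Hence $\int\kappa\varphi\,d\mu=\int\kappa_t\varphi\,d\mu\to0$. \qed
\end{proof}

Let $d\Gamma$ be the $SO(p)$-invariant probability measure on $\cal V$. By invariance,
\begin{equation}\label{haar}
\int\Gamma\,d\Gamma=0,\qquad \int\Gamma_{ik}\Gamma_{jl}\,d\Gamma=\frac1p\,\delta_{ij}C_{kl}.
\end{equation}
Every Hamiltonian flow on $\cal P$ lifts to $T^*SO(p)$ and therefore preserves $dM\,d\Gamma$. The function $H$ is proper, so its flow is complete.

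For $g\in O(q)$ put $\hat g=\diag(g,I)\in O(p)$. For $g\in SO(q)$, the change $(M,\Gamma)\mapsto(\hat gM\hat g^T,\hat g\Gamma g^T)$ preserves the equations. Thus in examples we may take $C=\diag(c_1^2,\dots,c_q^2)$ with $c_i>0$.

\section{How to find the factors of the integral?}

Put
\[
K=M_0+\Lambda,\quad N=K+\ve(S^T-S),\quad U=M+EKE^T-\ve\Gamma E^T,\quad\sigma=\ve\tr S .
\]
We have $H_M=M+EKE^T+\ve(E\Gamma^T-\Gamma E^T)$ and $H_\Gamma=-\ve ME-\ve_2E$. So \eqref{eq1} becomes
\begin{equation}\label{eqM}
\dot M=MU+U^TM-\ve_2(E\Gamma^T-\Gamma E^T),\qquad\dot\Gamma=U^T\Gamma+\ve\Gamma S .
\end{equation}
Since $[M_0,\Lambda]=0$, it follows that
\[
\dot K=-\ve(E^TM\Gamma+\Gamma^TME)-\ve_2(S^T-S),\qquad \dot S=-E^TM\Gamma-KS-\ve C+\ve S^2,
\]
and therefore
\begin{equation}\label{eqN}
\dot N=\ve(NS+S^TN)-\ve_2(S^T-S).
\end{equation}
Thus for $\ve_2=0$ both $M$ and $N$ evolve by congruence. Until the end of Section~\ref{secrel} we assume $\ve_2=0$.

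The Lax representation of \cite{ST} can be written as $\dot L=L{\cal A}(z)+{\cal A}(-z)^TL$, where
\[
L(z,\nu)=\begin{pmatrix}M+z\nu I&zE+\ve\nu\Gamma\\ zE^T-\ve\nu\Gamma^T&z\nu I-N\end{pmatrix},\qquad
{\cal A}(z)=\begin{pmatrix}U&zE\\ zE^T&\ve S\end{pmatrix}.
\]
Block by block, it follows from \eqref{eqM}, \eqref{eqN} and the identity $ME+U^TE+\ve ES+EN=0$. As $\tr{\cal A}=0$, the coefficients of $\det L$ are first integrals. Moreover, $L(z,\nu)^T=-L(-z,\nu)$, and $L(-z,-\nu)$ is conjugate to $L(z,\nu)$. Hence
\[
\det L=(z\nu)^e\,{\cal R}(z^2,\nu^2),\qquad {\cal R}(x,y)=\sum r_{ij}x^iy^j,
\]
where $e\in\{0,1\}$ is the parity of $p+q$.

We need some notation for a skew matrix $X$. If its size is even, then $X^\sharp=(\Pf X)X^{-1}$ is polynomial in $X$ and $d\Pf X=-\langle X^\sharp,dX\rangle$. When $\dim\ker X=2$, the matrix $X^\sharp$ is the wedge product of a basis of the kernel. For larger kernels it vanishes. If the size is odd, $\pf X$ denotes the vector of signed principal sub-Pfaffians. It satisfies
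\[
X\pf X=0,\qquad \adj X=(\pf X)(\pf X)^T,\qquad \pf(g^TXg)=(\det g)\,g^{-1}\pf X .
\]
For real $X$, let $\Pi_X$ be the orthogonal projection onto $\ker X$ and let $X^+$ be the pseudo-inverse. We write $v=\pf M$ for odd $p$ and $w=\pf N$ for odd $q$.

For even $pq$ we define $F_1,F_2$ in three cases:
\begin{equation}\label{factors}
\begin{array}{lll}
\text{(I) $p,q$ even:}&F_1=\Pf N,&F_2=\Pf M;\\[2mm]
\text{(II) $p$ odd, $q$ even:}&F_1=\Pf N,&F_2=|v|^2\Pf N-2\ve\,v^TEN^\sharp\Gamma^Tv;\\[2mm]
\text{(III) $p$ even, $q$ odd:}&F_2=\Pf M,&F_1=|w|^2\Pf M-2\ve\,w^TE^TM^\sharp\Gamma w.
\end{array}
\end{equation}

\begin{propos}\label{propfac}
In case (I), $r_{00}=(F_1F_2)^2$. In cases (II) and (III), $r_{00}=F_1F_2$.
\end{propos}
\begin{proof}
Case (I) is immediate. In case (II) we derive a more general formula, needed later. For $v\neq0$ put
\begin{gather*}
\hat v=v/|v|,\quad a=E^T\hat v,\quad b=\Gamma^T\hat v,\quad G=E^TM^+E,\quad R=N+xG,\\
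\Sigma=I+xE^T(M^+)^2E-\ve(E^TM^+\Gamma-\Gamma^TM^+E),\qquad \Xi=x\Sigma+\ve^2bb^T .
\end{gather*}
Let $x=z^2$, $\zeta=z\nu$ and $\nu\to0$. Then $\det(M+\zeta I)=\zeta|v|^2+O(\zeta^3)$ and
\[
(M+\zeta I)^{-1}=\zeta^{-1}\hat v\hat v^T+M^+-\zeta(M^+)^2+O(\zeta^2).
\]
The Schur complement of $M+\zeta I$ in $L$ is therefore
\[
X-\zeta^{-1}(za-\ve\nu b)(za+\ve\nu b)^T,\qquad X=-R+\zeta\Sigma+O(\nu^2).
\]
For invertible $R$ we have $X^{-1}=-R^{-1}-\zeta R^{-1}\Sigma R^{-1}+O(\nu^2)$, with $R^{-1}$ skew. So the determinant of the complement tends to
\[
(\Pf R)^2\,(1-2\ve\, a^TR^{-1}b+x\,a^TR^{-1}\Sigma R^{-1}a).
\]
Completing the square gives
\begin{equation}\label{Rx}
{\cal R}(x,0)=|v|^2\bigl[(\Pf R-\ve\,a^TR^\sharp b)^2-(R^\sharp a)^T\,\Xi\,R^\sharp a\bigr].
\end{equation}
By continuity this holds for singular $R$ too. At $x=0$ it equals $F_1F_2$.

The calculation used no relations among $M,N,E,\Gamma$. Exchanging the two blocks of $L$ replaces these matrices by $-N,-M,E^T,-\Gamma^T$, which gives case (III). \qed
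\end{proof}

\begin{remark}\label{rem3d}
For $(p,q)=(3,2)$ we have $-F_1=M_3+\lambda+\ve(\beta_1-\alpha_2)$ and
\[
-F_2=-F_1{\boldsymbol M}^2+2\ve\,[M_2({\boldsymbol M}\cdot{\boldsymbol\alpha})-M_1({\boldsymbol M}\cdot{\boldsymbol\beta})].
\]
These are the two factors of \cite{Rya}. In the notation of that paper, $r_{10}=-h$ and $r_{01}=\ve^2g$, where $h$ is the value of $2H$ and $g$ is the value of the second quadratic integral.
\end{remark}

\section{New invariant relations}\label{secrel}

\begin{theorem}\label{thinv}
Let $\ve_2=0$.

(a) If $pq$ is even, then $\dot F_1=\sigma F_1$ and $\dot F_2=-\sigma F_2$.

(b) For all $p,q$, solutions of $\dot v_*=-Uv_*$ and $\dot w_*=-\ve Sw_*$ that start in $\ker M$ and $\ker N$ remain there, and then $v_*^TEw_*$ and $v_*^T\Gamma w_*$ are constant. The dimensions of
\[
\ker M,\qquad\ker N,\qquad\ker M\cap\ker E^T,\qquad\ker M\cap\ker\Gamma^T
\]
are constant along trajectories.
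\end{theorem}
\begin{proof}
By \eqref{eqM} and \eqref{eqN}, the cofactors of $\Pf N$ and $\Pf M$ are $\sigma$ and $\tr U=-\sigma$. In cases (II) and (III) the remaining factor has the opposite cofactor, because $F_1F_2$ is an integral. This proves (a).

Next, $\frac{d}{dt}(Mv_*)=U^TMv_*$ and $\frac d{dt}(Nw_*)=\ve S^TNw_*$, so the kernels are transported. For $v_*\in\ker M$,
\[
\tfrac d{dt}(E^Tv_*)=-(K-\ve S)E^Tv_*,\qquad\tfrac d{dt}(\Gamma^Tv_*)=\ve S^T\Gamma^Tv_* .
\]
These linear equations give the statement about the intersections. They also give $\frac d{dt}(v_*^T\Gamma w_*)=0$ and $\frac d{dt}(v_*^TEw_*)=v_*^TENw_*=0$. \qed
\end{proof}

In particular, the following sets are invariant:
\[
\begin{array}{ll}
{\cal M}_1=\{F_1=F_2=0\},&pq\text{ even};\\[1mm]
{\cal M}_2=\{v\ne0,\ E^Tv=0\},&p\text{ odd},\ q\text{ even};\\[1mm]
{\cal K}_r=\{\dim\ker M=\dim\ker N=r\},\quad&p\equiv q\equiv r\ (\mathrm{mod}\ 2),\ 3\leqslant r\leqslant q.
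\end{array}
\]
For $(p,q)=(3,2)$, the set ${\cal M}_1$ and the closure of ${\cal M}_2$ are the subsystems of \cite{Rya}.

To find the induced symplectic structures, take constant $X\in so(p)$ and $Y,Y'\in so(q)$. The gradients of $\langle N,Y\rangle$ are $EYE^T$ and $-\ve EY$. So \eqref{eq3} gives
\begin{equation}\label{brk}
\begin{array}{l}
\{\langle N,Y\rangle,\langle N,Y'\rangle\}=\langle N,[Y,Y']\rangle,\\[2mm]
\{\langle M,X\rangle,\langle N,Y\rangle\}=\langle[M,X],EYE^T\rangle-\ve\tr(YE^TX\Gamma).
\end{array}
\end{equation}

\begin{theorem}\label{thF0}
The function $F_0=\{F_1,F_2\}$ is a first integral on ${\cal M}_1$. In case (I), $F_0=\ve\tr(N^\sharp E^TM^\sharp\Gamma)$. In case (II), $F_0^2=-4r_{10}r_{01}$ on ${\cal M}_1$.
\end{theorem}
\begin{proof}
By the Jacobi identity, $\dot F_0=F_1\{\sigma,F_2\}-F_2\{F_1,\sigma\}$, which vanishes on ${\cal M}_1$. The formula in case (I) follows from \eqref{brk}.

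Consider case (II). If $\dim\ker M>1$ or $\dim\ker N>2$ at a point of ${\cal M}_1$, then $dF_2=0$ or $dF_1=0$. Also $L(0,0)$ has corank at least $5$, so both sides of the identity vanish.

At the other points $a^TN^\sharp b=0$, so $\ker N$ has an orthonormal basis $w_0,w_1$ with $a\cdot w_0=b\cdot w_0=0$. Put
\[
a_*=a\cdot w_1,\quad b_*=b\cdot w_1,\quad Y=w_1\wedge w_0,\quad N^\sharp=\gamma Y,\quad \rho=w_0^TE^TM^+\Gamma w_0 .
\]
Let $\delta$ be the derivative along $\sgrad\langle N,Y\rangle$. At our point $\delta N=0$ and
\[
\delta\Gamma=-EYE^T\Gamma,\qquad\delta M=[M,EYE^T]-\ve(EY\Gamma^T+\Gamma YE^T).
\]
Hence $\delta\hat v=-M^+(\delta M)\hat v=a_*Ew_0-\ve M^+(b_*Ew_0+a_*\Gamma w_0)$. This gives $\delta a\cdot w_0=a_*(1-\ve\rho)$ and $\delta b\cdot w_0=\ve\rho\, b_*$. Therefore
\[
F_0=-\gamma\,\delta F_2=-2\ve\gamma^2|v|^2a_*b_*(1-2\ve\rho).
\]
From \eqref{Rx}, $r_{10}=-\gamma^2|v|^2a_*^2(1-2\ve\rho)$. For fixed $M,N$, replacing $(E,\ve\Gamma)$ by $(\ve\Gamma,-E)$ turns ${\cal R}(x,y)$ into ${\cal R}(-y,-x)$. To see this, substitute $(z,\nu)\mapsto(i\nu,-iz)$ in $L$ and conjugate by $\diag(iI,I)$. Thus $r_{01}=\ve^2\gamma^2|v|^2b_*^2(1-2\ve\rho)$, and the identity follows. \qed
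\end{proof}

\begin{remark}
For the two-field gyrostat we get $F_0^2=4\ve^2hg$. So the induced form on ${\cal M}_1$ degenerates for $h=0$, in addition to the case $g=0$ indicated in \cite{Rya}.
\end{remark}

At a point of ${\cal K}_r$, let the columns of $V=(v_1,\dots,v_r)$ and $W=(w_1,\dots,w_r)$ be bases of $\ker M$ and $\ker N$. Put $A=V^TEW$ and $B=V^T\Gamma W$. Call the point \textit{simple} if $A$ is invertible and the eigenvalues $\theta_1,\dots,\theta_r$ of $\ve A^{-1}B$ are distinct and satisfy $\theta_i+\theta_j\ne0$ for all $i,j$. By Theorem~\ref{thinv}(b), the $\theta_i$ are constant along trajectories.

\begin{theorem}\label{thsymp}
(a) The set ${\cal M}_2$ is a submanifold of codimension $q$, and $\{a_i,a_j\}=G_{ij}$ on it. The induced system is Hamiltonian where $\det G\ne0$.

(b) Near a simple point, ${\cal K}_r$ is a submanifold of codimension $r(r-1)$, and the induced system is Hamiltonian.
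\end{theorem}
\begin{proof}
(a) We have $d\hat v=-M^+(dM)\hat v$. So for $y\in\mathbb R^q$ the gradient of $y\cdot a$ is
\begin{equation}\label{Xy}
X_y=(M^+Ey)\wedge\hat v .
\end{equation}
On ${\cal M}_2$ it is non-zero for $y\ne0$. The corresponding field rotates $M$ and $\Gamma$ with the generator $-X_y$. Along it, $\delta a=-E^TX_y\hat v=-Gy$.

(b) Choose complex bases with $A=I$ and $\ve B=\Theta=\diag(\theta_i)$, taking real vectors for real eigenvalues and conjugate vectors for conjugate ones. Near the point, analytic congruences bring $M$ and $N$ to the forms $\diag(m,\check M)$ and $\diag(n,\check N)$. Here $\check M,\check N$ are invertible, and $m,n$ are skew $r\times r$ matrices with $dm=V^T(dM)V$ and $dn=W^T(dN)W$ at the point. Locally ${\cal K}_r=\{m=n=0\}$. Apply \eqref{eq3} and \eqref{brk} with $X=v_i\wedge v_j$, $Y=w_k\wedge w_l$. At the point we obtain
\begin{equation}\label{mn}
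\{m_{ij},m_{kl}\}=\{n_{ij},n_{kl}\}=0,\qquad\{m_{ij},n_{kl}\}=(\theta_i+\theta_j)\delta_{ik}\delta_{jl}
\end{equation}
for $i<j$, $k<l$. This matrix of brackets is invertible. \qed
\end{proof}

\section{Are there other invariant hypersurfaces?}

In this section $\ve_2$ is arbitrary.

\begin{theorem}\label{thmain}
System \eqref{eq1}, \eqref{eq2} has a proper Darboux polynomial on $\cal P$ if and only if $\ve_2=0$ and $pq$ is even. In that case every Darboux polynomial is a polynomial first integral multiplied by $F_1^k$ or $F_2^k$, where $k\geqslant0$ is an integer.
\end{theorem}

The proof takes four lemmas. The first uses a realization of the system in $so(p+q,\mathbb C)$ in the spirit of the Poisson maps of \cite{KST,Ts}.

\begin{lemma}\label{lemcof}
Every cofactor has the form $\kappa=k\sigma+c$ with $k\in\mathbb Q$, $c\in\mathbb R$.
\end{lemma}
\begin{proof}
Let $\dot D=\kappa D$. The vector field raises the degree in $M$ by at most one, so $\kappa$ has degree at most one in $M$. Its linear part $\kappa_1$ is the cofactor of the highest homogeneous part $D_{\rm top}$ of $D$ for the system with $\ve_1=\ve_2=\Lambda=0$. That system has the solutions
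\[
M(t)=g_tMg_t^T,\qquad\Gamma(t)=g_te^{-tM}\Gamma,\qquad g_t=\exp(-tEM_0E^T).
\]
For real initial data, $D_{\rm top}(t)$ is a finite sum $\sum c_\omega e^{i\omega t}$ with real $\omega$. If $D_{\rm top}(0)\ne0$, it has no complex zeros, since it equals $D_{\rm top}(0)\exp\int_0^t\kappa_1$. By Hadamard's theorem it is then a single exponential. Being real and bounded for real $t$, it is constant. Thus $\kappa_1=0$, and $\kappa$ depends on $\Gamma$ only.

Now equip $\mathbb C^{p+q}$ with the quadratic form $Q=\diag(I,-C)$. Let $\cal G$ be the variety of isotropic $q$-planes. It is smooth and projective, and it is irreducible since $p>q$. Represent a plane by a frame $Z$ with upper $p\times q$ block $Z_1$ and lower block $Z_2$. The formula $\Gamma=Z_1Z_2^{-1}$ identifies the complement of $\Delta=\{\det Z_2=0\}$ with the complexification of $\cal V$.

The divisor $\Delta$ consists of the planes that contain a non-zero vector $(y,0)$. The pairs formed by such a line and a plane through it make up a bundle over the quadric $y^Ty=0$, which is irreducible as $p\geqslant3$. The fibre is the irreducible variety of isotropic $(q-1)$-planes in $\mathbb C^{p+q-2}$. Hence $\Delta$ is irreducible.

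Let $\hat{\cal P}\to{\cal G}$ be the affine bundle of pairs consisting of a plane and an element $\xi\in so(Q)$ with $\xi Z=(\ve_2/\ve)Z$. Outside $\Delta$ this condition means
\[
\xi=\begin{pmatrix}M&-\Upsilon\\-C^{-1}\Upsilon^T&-C^{-1}\Gamma^TM\Gamma\end{pmatrix},\qquad\Upsilon=M\Gamma-\frac{\ve_2}{\ve}\Gamma,
\]
with arbitrary $M\in so(p,\mathbb C)$. So this part of $\hat{\cal P}$ is the complexification of $\cal P$. Regard $M$ as the upper left block of $\xi$, and define a regular vector field on all of $\hat{\cal P}$ by
\[
\dot\xi=[\xi,\eta],\qquad\dot Z=-\eta Z,\qquad\eta=\begin{pmatrix}M+EKE^T&\ve EC\\ \ve E^T&0\end{pmatrix}\in so(Q).
\]
It gives $\dot M=[M,EKE^T]-\ve(\Upsilon E^T-E\Upsilon^T)$ and $\dot\Gamma=-(M+EKE^T)\Gamma-\ve EC+\ve\Gamma S$. These are equations \eqref{eqM}.

Since $\dot Z_2=-\ve SZ_2$, in any regular local choice of frames the logarithmic derivative of $\det Z_2$ is $-\sigma$ plus a regular function. Let the orders of $D$ and $\det Z_2$ along the preimage of $\Delta$ be $-k_1$ and $k_2>0$. Then $D^{k_2}(\det Z_2)^{k_1}$ is regular and non-zero at a generic point of this divisor. So its logarithmic derivative is regular there, and hence so is $k_2\kappa-k_1\sigma$. The last function depends only on $\Gamma$. It is therefore a rational function on $\cal G$ without poles, that is, a constant. \qed
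\end{proof}

\begin{lemma}\label{lemgibbs}
In Lemma~\ref{lemcof}, $c=0$. If $\ve_2\ne0$ or $pq$ is odd, then also $k=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemmean}, $\int\kappa\,e^{-sH}dM\,d\Gamma=0$ for all $s>0$. Gaussian integration over $M$ gives
\[
\int(k\sigma+c)\,e^{s\Psi+s\ve_2\tr S}\,d\Gamma=0,\qquad
\Psi=\tfrac14|\Lambda+\ve(S^T-S)|^2+\tfrac12\ve^2\tr(C-S^TS),
\]
where $|X|^2=\langle X,X\rangle$. Letting $s\to0$ and using \eqref{haar}, we get $c=0$.

Let $g\in O(q)$ be a reflection commuting with $C$. Then $g\Lambda g=-\Lambda$. So the involution $\Gamma\mapsto-\hat g\Gamma g$ preserves $d\Gamma$ and $\Psi$ and changes the sign of $\tr S$. Consequently,
\[
k\int\tr S\,\sinh(s\ve_2\tr S)\,e^{s\Psi}d\Gamma=0 .
\]
For $\ve_2\neq0$ the integral has the sign of $\ve_2$, so $k=0$.

Now let $\ve_2=0$ and let $p,q$ be odd. From \eqref{eqM} and \eqref{eqN}, $\dot v=-Uv-\sigma v$ and $\dot w=-\ve Sw+\sigma w$. By Theorem~\ref{thinv}(b), $v^TEw$ and $v^T\Gamma w$ are first integrals. Lemma~\ref{lemmean} gives
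\[
k\int(v^TEw)(v^T\Gamma w)\tr S\;e^{-sH}dM\,d\Gamma=0 .
\]
Replace $M$ by $s^{-1/2}M$, cancel the resulting power of $s$, and let $s\to0$. We obtain the same equality with $w=\pf M_0$ and with $sH$ replaced by $H_0=\frac12(|M|^2+|M_0|^2)$.

By \eqref{haar}, $\int(v^T\Gamma w)\tr S\,d\Gamma=v^TECw/p$. Averaging over the substitutions $M\mapsto\hat gM\hat g^T$, $g\in SO(q)$, replaces $C$ by $(\tr C/q)I$. Thus
\[
k\,\frac{\tr C}{pq}\int(v^TEw)^2e^{-H_0}dM=0 .
\]
The integrand is positive at a block-diagonal $M$ with kernel $\mathbb Re_1$. Hence $k=0$. \qed
\end{proof}

It remains to treat the case $\ve_2=0$ with $pq$ even. In the examples below, $\Omega[i,j,\dots]$ denotes a real skew $p\times p$ matrix that is block-diagonal with respect to $\mathbb R^q\oplus\mathbb R^{p-q}$ and has kernel spanned by $e_i,e_j,\dots$.

\begin{lemma}\label{lemprime}
The polynomials $F_1$ and $F_2$ are prime in $\mathbb C[{\cal P}]$.
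\end{lemma}
\begin{proof}
The highest parts of $F_1,F_2$ in $M$ have constant coefficients, so division with remainder by $F_i$ is possible over $\mathbb C[{\cal V}]$. It is therefore enough to prove irreducibility over the field $\mathbb C({\cal V})$. The generic Pfaffian is absolutely irreducible, which settles $\Pf M$ and $\Pf N$.

For skew $X$ of odd size at least $3$, the polynomial $(\pf X)^T\pf X$ is also absolutely irreducible. Indeed, its factors are invariants of the special orthogonal group, while it is one of the free generators of the ring of invariants.

In case (II) the highest part of $F_2$ is $v^Tv\,\Pf M_0$. In a non-trivial factorization, the highest parts of the two factors would be $v^Tv$ and $\Pf M_0$, up to scalars. Comparing the terms of the next degree, we see that $v^TEM_0^\sharp\Gamma^Tv$ would vanish on $\cal V$ whenever $v^Tv=\Pf M_0=0$. By \eqref{haar} the entries of $\Gamma$ are linearly independent, so this would force $M_0^\sharp E^Tv=0$. But take $y=e_1+ie_2$ and
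\[
M=y\wedge e_{q+1}+\Omega[1,2,q+1].
\]
Then $v$ and $M_0^\sharp$ are non-zero multiples of $y$ and $e_1\wedge e_2$, and $\Pf M_0=0$. This is a contradiction.

In case (III) the same argument would force $M^\sharp Ew=0$ whenever $w^Tw=\Pf M=0$, where now $w=\pf M_0$. Take
\[
M=(y+e_{q+1})\wedge e_3+\Omega[1,2,3,q+1].
\]
Then $M$ has corank $2$ and $Ew$ is a non-zero multiple of $y$. This vector is not in $\operatorname{im}M=\ker M^\sharp$, again a contradiction. \qed
\end{proof}

For $\ve_2=0$, the substitution $M\mapsto sM$, $t\mapsto t/s$ replaces $(\ve,\Lambda)$ by $(s\ve,s\Lambda)$. It multiplies $F_0,F_1,F_2$ by constants and does not change $k$. So we may assume that $(\ve,\Lambda)$ is as small as we wish.

Write ${\cal M}_1=\{f_1=f_2=0\}$, where in cases (I), (II), (III) respectively
\[
(f_1,f_2)=(\Pf N,\Pf M),\quad(\Pf N,\,v^TEN^\sharp\Gamma^Tv),\quad(\Pf M,\,w^TE^TM^\sharp\Gamma w).
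\]
We use these equations also at $\ve=0$. Let ${\cal M}_1^\circ$ be the part where $df_1\wedge df_2\ne0$, with the measure $d\mu=dM\,d\Gamma/|df_1\wedge df_2|$. For $\ve\ne0$, the form $dF_1\wedge dF_2$ on ${\cal M}_1$ is a non-zero constant multiple of $df_1\wedge df_2$. Since $F_1$ and $F_2$ have opposite cofactors, ${\cal M}_1^\circ$ and $\mu$ are invariant.

\begin{lemma}\label{lemhyp}
Let $\ve_2=0$, let $pq$ be even, and let $(\ve,\Lambda)$ be small. Then ${\cal M}_1$ carries a continuous first integral $\varphi$ with compact support in ${\cal M}_1^\circ$ such that $\int\varphi\tr S\,d\mu\ne0$. It vanishes where $F_0=0$.
\end{lemma}
\begin{proof}
We define $\varphi$ by a formula that is continuous in $(\ve,\Lambda)$ and contains a cut-off in $H$. We check that at $\ve=\Lambda=0$ the support of the cut-off meets ${\cal M}_1$ only in ${\cal M}_1^\circ$, and that the integral is non-zero. Both properties persist for small parameters by compactness and the implicit function theorem.

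\textit{Cases (II) and (III).} Let $J=\{f_1,f_2\}$. For $\ve\neq0$ it equals $\mp F_0/2\ve$ on ${\cal M}_1$, so it is a first integral there. Take $\varphi=\psi(H,J)$, where $\psi\geqslant0$ is continuous with compact support.

Now put $\ve=\Lambda=0$, so that $N=M_0$. In case (II), $\sgrad f_1$ fixes $N$ and $\Gamma^Tv$ and moves $E^Tv$ with velocity $N^\sharp E^Tv$. In case (III), it fixes $M$ and moves $\Gamma$ with velocity $M^\sharp\Gamma$. For singular $X$ we have $(X^\sharp)^2=-|X^\sharp|^2\Pi_X$. So on ${\cal M}_1$, in the two cases respectively,
\[
J=|v|^2|N^\sharp|^2\tau,\qquad J=-|w|^2|M^\sharp|^2\tau,\qquad\text{where }\tau=\tr(\Pi_NE^T\Pi_M\Gamma).
\]

There is a point of ${\cal M}_1$ with $J\neq0$. Take $\Gamma=ES$ with $S^TS=C$. In case (II), let $S$ be lower triangular and $M=e_2\wedge e_{q+1}+\Omega[1,2,q+1]$. In case (III), let $S$ be upper triangular and $M=\Omega[1,q+1]$. In both cases $\tau=S_{11}\ne0$. Choose $\psi$ positive at the corresponding value of $(H,J)$, with $J$ of one strict sign on its support.

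Consider the two commuting Hamiltonian flows
\[
(M,\Gamma)\mapsto(M,e^{tM}\Gamma),\qquad(M,\Gamma)\mapsto(\hat gM\hat g^T,\hat g\Gamma),\quad g=e^{sN}.
\]
They preserve $H$ and $f_1$ and change $f_2$ by multiples of $f_1$. Hence they preserve $\mu$ and $\varphi$. They turn $\tr S$ into $\tr(e^{sN}E^Te^{tM}\Gamma)$, whose mean over $s$ and $t$ is $\tau$. So $\int\varphi\tr S\,d\mu=\int\varphi\,\tau\,d\mu\ne0$.

\textit{Case (I).} Put
\[
J_0=\tr(N^\sharp E^TM^\sharp E),\qquad J_1=\tr(N^\sharp E^TM^\sharp\Gamma),\qquad T=\partial_\nu\det L(1,1).
\]
The skew matrix $\diag(I,-I)L(z,0)$ has the Pfaffian $\Pf M\Pf N+\frac12J_0z^2+\dots$. So $J_0$ is a first integral, as is $T$. By Theorem~\ref{thF0}, $J_1=F_0/\ve$ is an integral on ${\cal M}_1$. Take $\varphi=\psi(H,J_0,T)J_1$.

Again put $\ve=\Lambda=0$. Then $T=\tr\adj L(1,1)$. The matrix $L(1,1)$ is the sum of $\diag(M,-N)$ and a positive semidefinite matrix with kernel $\{(Ey,-y)\}$. So $L(1,1)$ and its transpose have the same kernel, $\{(Ey,-y):MEy=0\}$. It follows that $T\ne0$ if $\ker M\cap\operatorname{im}E$ is a line, and $T=0$ if this intersection is larger.

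At a point of ${\cal M}_1$ with $J_0\ne0$, the differentials $df_1,df_2$ are dependent only if $\ker M=E\ker N$, and then $T=0$. Thus the points with $J_0T\ne0$ lie in ${\cal M}_1^\circ$. One such point is given by
\[
M=(e_2+e_{q+1})\wedge e_{q+2}+\Omega[1,2,q+1,q+2].
\]
Choose $\psi\geqslant0$ positive at the corresponding value and supported in a small neighbourhood of it.

The functions $H,J_0,T,f_1,f_2$ now depend on $M$ only, and they are invariant under $M\mapsto\hat gM\hat g^T$, $g\in SO(q)$. By \eqref{haar}, $\int J_1\tr S\,d\Gamma=\tr(N^\sharp E^TM^\sharp EC)/p$. Averaging over $g$, we obtain
\[
\int\varphi\tr S\,d\mu=\frac{\tr C}{pq}\int\psi\,J_0\,d\mu\ne0 .
\]
This completes the proof. \qed
\end{proof}

\noindent\textsc{Proof of Theorem~\ref{thmain}.}
The first assertion follows from Theorem~\ref{thinv}(a) and Lemmas~\ref{lemcof} and~\ref{lemgibbs}. Let $\ve_2=0$, let $pq$ be even, and let $\dot D=k\sigma D$ with $k>0$. We claim that $F_1$ divides $D$.

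Suppose not, and let $\cal U$ be a connected component of ${\cal M}_1^\circ$. Near $\cal U$ the hypersurface $F_1=0$ is smooth, and $F_2$ is a coordinate on it transversal to $\cal U$. By Lemma~\ref{lemprime}, the restriction of $D$ to this hypersurface vanishes along $\cal U$ to a finite order $j\geqslant0$. So the restriction of $D/F_2^j$ defines an analytic function $u\not\equiv0$ on $\cal U$, and
\[
\dot u=(k+j)\,\sigma u,\qquad k+j>0 .
\]
Apply Lemma~\ref{lemmean} to $\mu$ on ${\cal U}\cap\operatorname{supp}\varphi$. It gives $\int_{\cal U}\varphi\tr S\,d\mu=0$. Summing over the components contradicts Lemma~\ref{lemhyp}. This proves the claim. In the same way, $F_2$ divides $D$ if $k<0$.

Division by $F_1$ replaces $k$ by $k-1$, and division by $F_2$ replaces $k$ by $k+1$. Each division lowers the degree in $M$, so the process stops, and it can stop only at $k=0$. Hence $k$ is an integer, and $D$ is a first integral times $F_1^k$ or $F_2^{-k}$. \qed

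\medskip
By an irreducible algebraic hypersurface in $\cal P$ we mean the set of real points of an irreducible complex hypersurface in which these points are Zariski dense.

\begin{corollary}
Every invariant irreducible algebraic hypersurface in $\cal P$ is the zero set of a polynomial first integral, with the following exceptions: for $\ve_2=0$ and even $pq$, the hypersurfaces $F_1=0$ and $F_2=0$. A polynomial first integral that vanishes on one of these two vanishes on both.
\end{corollary}
\begin{proof}
Pull the complex hypersurface back to $so(p,\mathbb C)\times\mathrm{Spin}(p,\mathbb C)$. The coordinate ring of a simply connected semisimple group is factorial and has only constant units \cite{Po}. So the pull-back has an equation $f=0$, unique up to a constant. The compact stabilizer of a point of $\cal V$ multiplies $f$ by a unitary character. Thus $D=|f|^2$ is a polynomial on $\cal P$ whose complex zero set is the given hypersurface.

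By invariance, $\dot D/D$ has no poles, so $D$ is a Darboux polynomial. By Theorem~\ref{thmain}, either $D$ is an integral or it is divisible by some $F_i$. In the second case the hypersurface is $F_i=0$.

Finally, each $F_i$ is prime and has smooth real zeros, by Lemmas~\ref{lemprime} and~\ref{lemhyp}. So a non-zero integral vanishing on $F_1=0$ equals $F_1D$, where $D$ has the cofactor $-\sigma$. Then $F_2$ divides $D$. The other direction is the same. \qed
\end{proof}

\section{Applications}

We return to $\ve_2=0$ and compute the outer types of ${\cal M}_1$, ${\cal M}_2$ and ${\cal K}_3$. As in \cite{Kh,Rya}, we linearize integrals whose differentials vanish at the point considered.

\begin{theorem}
The part of ${\cal M}_1$ where $F_0\ne0$ is non-empty and has codimension $2$. Its points are transversally non-degenerate and have the saddle type.
\end{theorem}
\begin{proof}
It is non-empty by Lemma~\ref{lemhyp} and scaling. The integral $\Phi=F_1F_2$ has zero differential on ${\cal M}_1$, and $\{\Phi,F_1\}=-F_0F_1$, $\{\Phi,F_2\}=F_0F_2$. So its linearization has the eigenvalues $\pm F_0$ on $\cal T$. \qed
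\end{proof}

\begin{theorem}\label{thM2}
At a point of ${\cal M}_2$, let $P(x)=\Pf(N+xG)$ have $q/2$ distinct roots $x_j$. Suppose that the numbers
\[
C_j=2|v|^4\,P'(x_j)^2\,\tr\bigl[(R^\sharp\Xi)^2\bigr]\Big|_{x=x_j}
\]
are non-zero. Then the point is transversally non-degenerate. A real root gives a center if $C_j<0$ and a saddle if $C_j>0$. A pair of conjugate roots gives a focus.
\end{theorem}
\begin{proof}
The leading coefficient of $P$ is $\Pf G$, so $\det G\ne0$. Fix the number $x=x_j$ and consider the integral $\Phi_j={\cal R}(x_j,0)$. Both $a$ and $\ell=\Pf R-\ve\,a^TR^\sharp b$ vanish at the point. So $d\Phi_j=0$ there, by \eqref{Rx}.

Let $\delta$ be the derivative along $\sgrad(y\cdot a)$. By \eqref{Xy}, $X_yE=-\hat v(Gy)^T$. Hence $\delta M_0=\delta G=0$ and $\delta S=(\delta a)b^T$. Then $\delta R=\ve\,b\wedge\delta a$, so $\delta\Pf R=\ve(\delta a)^TR^\sharp b$ and $\delta\ell=0$. Thus $d\ell$ vanishes on $\cal T$. The linearization of $\sgrad\Phi_j$ therefore preserves $\cal T$, and in the coordinates $a$ it is
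\[
-2|v|^2\,GR^\sharp\,\Xi\,R^\sharp .
\]

The kernels of $N+x_jG$ are planes, pairwise orthogonal with respect to $G$. Their images under $G$ split ${\cal T}\otimes\mathbb C$ into skew-orthogonal symplectic planes, and the $j$th operator acts only in the $j$th plane. Write $R^\sharp=w_1\wedge w_2$. Then $w_1^TGw_2=-P'(x_j)$. On its plane the operator is traceless, with determinant
\[
4|v|^4(w_1^TGw_2)^2\det\|w_k^T\Xi w_l\|=-C_j .
\]
Its eigenvalues are $\pm\sqrt{C_j}$. For a non-real root, the real and imaginary parts of $\Phi_j$ generate a focus block. \qed
\end{proof}

For $(p,q)=(3,2)$ we have $x_1=h/2$ and $C_1=h\{h(\ve^2\tr C-\lambda^2)-2\ve^2g\}$. Up to the normalization of the integral, this is the value found in \cite{Rya}.

The hypotheses of Theorem~\ref{thM2} hold on a non-empty open set for all values of the parameters. Take $M=\sum_{j<p/2}m_j\,e_{2j}\wedge e_{2j-1}$ with generic $m_j$, and $\Gamma=E\diag(c_1,\pm c_2,c_3,\pm c_4,\dots)$. Then $x_j=m_j(m_j+\lambda)$, with $\lambda=0$ for $q>2$. The number $C_j$ is a non-zero multiple of $\lambda^2-\ve^2(c_{2j-1}\mp c_{2j})^2$, which is non-zero for a suitable sign.

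\begin{theorem}\label{thK}
At a simple point of ${\cal K}_r$, the $r$ integrals $r_{ij}$ with $i+j=r-1$ have zero differentials. The complex span of their quadratic parts consists of the forms
\begin{equation}\label{forms}
\sum_{i<j}\frac{\chi_i+\chi_j}{\theta_i+\theta_j}\,m_{ij}n_{ij},\qquad\chi\in\mathbb C^r,
\end{equation}
whose linearizations have the eigenvalues $\pm(\chi_i+\chi_j)$ on $\cal T$. In particular, for odd $p,q$ the simple points of ${\cal K}_3$ are transversally non-degenerate. Their outer type consists of three saddles if all $\theta_i$ are real, and of a saddle and a focus otherwise.
\end{theorem}
\begin{proof}
Apply to $L$ the congruences from the proof of Theorem~\ref{thsymp}(b) and eliminate the invertible blocks. Up to a non-vanishing factor independent of $z,\nu$, we get
\[
\det L=\det\begin{pmatrix}m&zA+\ve\nu B\\zA^T-\ve\nu B^T&-n\end{pmatrix}+\dots .
\]
Here $A,B$ are extended analytically to nearby points, and the dots stand for terms of order at least $2r+1$ in $(m,n,z,\nu)$. So the terms of degree $2r-2$ in $(z,\nu)$ vanish to second order on ${\cal K}_r$. At our point their quadratic part is a non-zero multiple of
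\begin{multline*}
\prod_k(z^2-\theta_k^2\nu^2)\,\tr\bigl[(z-\nu\Theta)^{-1}n\,(z+\nu\Theta)^{-1}m\bigr]\\
=-2\sum_i\theta_i\prod_{k\ne i}(z^2-\theta_k^2\nu^2)\sum_{j\ne i}\frac{m_{ij}n_{ij}}{\theta_i+\theta_j}.
\end{multline*}
The equality follows by pairing the terms $(i,j)$ and $(j,i)$ and using
\[
(\theta_i+\theta_j)(z^2-\theta_i\theta_j\nu^2)=\theta_i(z^2-\theta_j^2\nu^2)+\theta_j(z^2-\theta_i^2\nu^2).
\]
The numbers $\theta_i^2$ are distinct and non-zero, so the $r$ polynomials $\theta_i\prod_{k\ne i}(z^2-\theta_k^2\nu^2)$ are linearly independent. This gives \eqref{forms}, and \eqref{mn} gives the eigenvalues.

For $r=3$ the forms \eqref{forms} are all combinations of $m_{12}n_{12}$, $m_{13}n_{13}$ and $m_{23}n_{23}$. If the $\theta_i$ are real, each of these is a product of two real coordinates. If $\theta_2=\bar\theta_1$, then $m_{12}$ and $n_{12}$ are purely imaginary and give a saddle. The other two products are conjugate and give a focus. \qed
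\end{proof}

Both types occur for every $C$. For the first, take $M=\Omega[1,2,3]$. Let $\Gamma e_i=c_i(e_i\cos t_i+e_{q+i}\sin t_i)$ for $i=1,2$, with generic $t_i$, and $\Gamma e_i=c_ie_i$ for $i>2$. Then $\theta=\ve(c_1\cos t_1,c_2\cos t_2,c_3)$.

For the second, take $\Gamma=Eg\diag(c_i)$, where $g$ rotates $e_1$ towards $e_2$ by an angle $t$, and
\[
M=-\ve(c_1+c_2)\sin t\;(e_1+e_{q+1})\wedge(e_2+e_{q+2})+\Omega[1,2,3,q+1,q+2].
\]
Then $\theta_3=\ve c_3$, and $\theta_1,\theta_2$ are the roots of $\theta^2-\ve(c_1+c_2)\theta\cos t+\ve^2c_1c_2$. For $t\ne\pi/2$ close to $\pi/2$, the point is simple and these roots are not real.

For any admissible $r$ and distinct $c_i$, the point $M=\Omega[1,\dots,r]$, $\Gamma=E\diag(c_i)$ of ${\cal K}_r$ is simple.

\section{Conclusion}

Without potential, the flow acts by congruence on the skew matrices $M$ and $N$. This accounts for the invariant relations of \cite{Rya} and produces relations in every dimension. They define critical subsystems of codimension $2$ for even $pq$, of codimension $q$ for odd $p$ and even $q$, and of codimension $6$ for odd $pq$, and we have found their outer types. Up to first integrals, the factors \eqref{factors} generate all real Darboux polynomials. Any non-zero potential, or odd $pq$, leaves only first integrals.

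The classification concerns real polynomials on the whole of $\cal P$. It does not cover complex factors, such as those of the Kowalevski integral for $p=3$, $\lambda=0$. For $p>q+1$ it does not cover hypersurfaces inside a single symplectic leaf. We also do not claim that the subsystems found here exhaust the critical set.

\end{document}
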